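# Traveling waves for nonlocal Gross–Pitaevskii equations in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** For several classes of nonlocal Gross–Pitaevskii equations in $\mathbf R^3$ with nonzero conditions at infinity, we prove that finite energy traveling waves of least action exist at every speed below the Landau speed. The results apply to Gaussian, Yukawa and soft core interactions of moderate range. They also apply to dipolar condensates of any stable strength, when the wave moves in a direction of least sound velocity. In the dipolar case we show that there are no such waves above the Landau speed.

## 1. Introduction

We study the nonlocal Gross–Pitaevskii equation
$$i\partial_t\Psi+\Delta\Psi+\Psi\,\big(W*(1-|\Psi|^2)\big)=0\qquad\text{in }\mathbf R^3,\tag{1.1}$$
where $|\Psi|\to1$ as $|x|\to\infty$ and $W$ is a real, even distribution. We denote by $m$ the symbol of $W$, so that $W*f=m(D)f$.

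Equation (1.1) describes a Bose gas of constant density at infinity, whose particles interact through $W$. The usual Gross–Pitaevskii (GP) equation corresponds to $W=\delta_0$. Nonlocal kernels occur in models of superfluid helium [2], in nonlinear optics and in dipolar condensates [15]. If the dipoles are parallel to the unit vector $d$ and have relative strength $\beta$, then
$$m(\xi)=1+\beta\Big(3\frac{(\xi\cdot d)^2}{|\xi|^2}-1\Big).\tag{1.2}$$
This symbol has a positive lower bound exactly in the stable range $-\frac12<\beta<1$.

Two quantities are formally conserved by (1.1), the energy and the momentum:
$$E=\int|\nabla\Psi|^2+\frac12\int\big(W*(1-|\Psi|^2)\big)(1-|\Psi|^2),\qquad P=-\int\langle i\partial_1\Psi,\Psi-1\rangle .$$
Small perturbations of $\Psi=1$ have the dispersion relation $\omega(\xi)=|\xi|\,(|\xi|^2+2m(\xi))^{1/2}$.

**Traveling waves and the Landau speed.** A traveling wave of speed $c>0$ is a solution $\Psi=\psi(x-cte_1)$. Its profile satisfies
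$$-\Delta\psi+ic\,\partial_1\psi=\psi\,\big(W*(1-|\psi|^2)\big).\tag{1.3}$$
It has finite energy if $\nabla\psi$ and $1-|\psi|^2$ belong to $L^2$. In that case we may assume, after a constant change of phase, that $\psi-1\in L^6$ (see [8]). Such solutions are critical points of the action $J=E-cP$. They are expected to exist for speeds below the Landau speed
$$c_L=\inf_{\xi_1\ne0}\frac{\omega(\xi)}{|\xi_1|}.$$

For (GP) we have $c_L=\sqrt2$, and the existence of waves for all $c\in(0,\sqrt2)$ was predicted by Jones and Roberts [14]. The first rigorous constructions gave small speeds or prescribed the momentum (see [3] and its references). Existence at every subsonic speed was proved by Mariş [19] in dimension $N\ge3$, by minimization under a Pohozaev constraint. Bellazzini and Ruiz [1] gave another proof for $N=3$, and the planar case was recently settled by Gui, Lai, Qin and Wei [10]. Supersonic waves were excluded by Gravejat [9].

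Much less is known for nonlocal kernels. De Laire [4] raised the question of extending the existence and nonexistence theory of (GP) to (1.3), and proved nonexistence results. In dimension one, waves of prescribed momentum were constructed in [6]. De Laire and López-Martínez [5] then obtained waves for almost every speed under general assumptions. They reached every speed for a class of kernels containing a Dirac mass, and left this question open for Gaussian and soft core kernels. In higher dimensions there are numerical studies, such as [2] and [21], but we know of no published existence theorem for a nonlocal kernel.

Our purpose is to prove existence in $\mathbf R^3$ for every $c\in(0,c_L)$, under explicit conditions on $W$.

**Main results.** Write $\xi=(\xi_1,\xi')$ and $\nabla'=(\partial_2,\partial_3)$. The standing assumptions are:

**A1.** The symbol $m$ is real, even, bounded, $C^1$ on $\mathbf R^3\setminus\{0\}$, and $|\nabla m(\xi)|\le C(1+|\xi|^{-1})$.

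**A2.** $\inf_{\xi\neq0}\,(|\xi|^2+2m(\xi))>0$.

They imply $0<c_L<\infty$. We also need one of the following conditions.

**B1.** $\xi'\cdot\nabla'm(\xi)\ge0$ for all $\xi\ne0$.

**B2.** $W$ is a probability measure, and $\xi'\cdot\nabla'm\ge-\kappa|\xi'|^2m$ for some $\kappa\ge0$ with $\kappa(4+c^2)<8$.

**B3.** $W$ is a radial probability measure, and $\mu=\int|x|^2\,dW$ satisfies $\mu(4+c^2)<6$.

**Theorem 1.1.** *Assume (A1), (A2) and $0<c<c_L$. If one of (B1), (B2), (B3) holds, then (1.3) has a smooth nonconstant solution of finite energy. It can be chosen to minimize $E-cP$ among all nonconstant finite energy solutions of (1.3).*

**Corollary 1.2.** *The conclusion of Theorem 1.1 holds for every $c\in(0,c_L)$ in each of the following cases.*

*i) The dipolar kernel (1.2), either with $0<\beta<1$ and $d=e_3$, or with $-\frac12<\beta<0$ and $d=e_1$. Here $c_L^2=2(1-\beta)$ and $c_L^2=2(1+2\beta)$, respectively.*

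*ii) The Gaussian kernel $m=e^{-\kappa|\xi|^2/2}$ and the Yukawa kernel $m=(1+\kappa|\xi|^2/2)^{-1}$, with $0<\kappa\le\frac43$.*

*iii) Any radial probability measure with $\int|x|^2dW\le1$, for instance the normalized indicator function of a ball of radius at most $\sqrt{5/3}$. Here $c_L=\sqrt2$.*

*iv) $W=(1+\gamma)\delta_0-\gamma G$, where $\gamma>0$ and $G$ is a Gaussian or Yukawa kernel with any $\kappa>0$. Here $c_L=\sqrt2$.*

Let us check that the corollary follows from the theorem. Assumption (A1) is clear in all cases. In (i), $m$ is homogeneous of degree zero and attains its positive minimum at $e_1$. Hence (A2) holds and $c_L^2=2m(e_1)$. The quantity $\xi'\cdot\nabla'm$ equals $6\beta\xi_1^2\xi_3^2/|\xi|^4$ in the first case and $-6\beta\xi_1^2|\xi'|^2/|\xi|^4$ in the second, so (B1) holds.

In (ii), $m$ is positive and continuous with $m(0)=1$, so (A2) holds and $c_L\le\sqrt2$. Moreover $\xi'\cdot\nabla'm$ equals $-\kappa|\xi'|^2m$ or $-\kappa|\xi'|^2m^2$, which gives (B2). In (iii) we have $m\ge1-\mu|\xi|^2/6$, which gives (A2) and $c_L=\sqrt2$; thus (B3) holds. In (iv), $m$ is radially increasing with $m(0)=1$, so (A2) and (B1) hold.

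In case (i) the wave travels in a direction where the sound velocity is least, so $c_L$ is the critical velocity of the gas. In case (ii), $c_L=\sqrt2$ if and only if $\kappa\le1$. We therefore cover all Gaussian and Yukawa kernels whose Landau speed equals the sound velocity, and some whose Landau speed is smaller.

For dipolar gases the range of speeds is optimal, except possibly for its endpoint.

**Theorem 1.3.** *Let $W$ be as in Corollary 1.2 (i) and let $c>c_L$. Then every finite energy solution of (1.3) is constant.*

For $0<\beta<1$ this was known when $c>\sqrt2$, see [4]. Our results do not cover the other directions of propagation in a dipolar gas, nor repulsive kernels of long range such as the roton model of [2].

**Notation and function spaces.** We write $\langle z_1,z_2\rangle=\mathrm{Re}(z_1\bar z_2)$, $\|\cdot\|_p$ for the $L^p$ norm, and $\hat f$ for the unitary Fourier transform. Let $\dot H^1=\{f\in L^6(\mathbf R^3):\nabla f\in L^2\}$, with norm $\|\nabla f\|_2$. The energy space is
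$$\mathcal E=\{u\in\dot H^1(\mathbf R^3,\mathbf C):\ 1-|1+u|^2\in L^2\}.$$
For $u\in\mathcal E$ we always write $u=a+ib$, $\psi=1+u$ and $\eta=1-|\psi|^2$. We set
$$A(u)=\|\nabla'u\|_2^2,\qquad K(u)=\|\partial_1u\|_2^2,\qquad U(u)=\frac12\int m|\hat\eta|^2d\xi .$$
Thus $E=A+K+U$. The Ginzburg–Landau energy is $E_{GL}=A+K+\frac12\|\eta\|_2^2$. Finally, $|f|_*=\sup_Q\|f\|_{L^4(Q)}$, the supremum being over all unit cubes. Note that $|f|_*\le\|f\|_6$.

**Ideas of the proofs and plan of the paper.** In Section 2 we parametrize $\mathcal E$ by a Hilbert space on which $E$ and $P$ are polynomials. The change of variables is a variant of one introduced by Gustafson, Nakanishi and Tsai [11]. In Section 3 we apply the monotonicity trick of Struwe [20] and Jeanjean [13] to $J+\lambda E_{GL}$. This gives critical points of bounded action along a sequence $\lambda_n\to0$. The main task is to bound their energy, and we do this in two steps.

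The first step, in Section 4, bounds the transverse kinetic energy $A$ by the action. The Pohozaev identity for dilations in $x'$ reads
$$J(u)=A(u)+\frac14\int\xi'\cdot\nabla'm\;|\hat\eta|^2d\xi .$$
For local equations the last term is absent, and the identity is the constraint used in [19]. For the Gaussian and Yukawa kernels that term is negative. We absorb it under (B2) by testing the linearized equation against the translation modes $\partial_2\psi$ and $\partial_3\psi$. Under (B3) we use an explicit bound on $|\psi|$.

The second step, in Section 5, bounds the full energy in terms of $A$. It needs only (A1), (A2) and $c<c_L$. If the energy were unbounded, a dilation in $x'$, which leaves $A$ unchanged, would produce a nonzero element of $\mathcal E$ solving a one-dimensional equation on almost every line parallel to $e_1$. We show that no such function exists. The normalization and the Liouville property have local counterparts in [19, Section 6], and a related rescaling is used for planar scalar field equations in [12]. Since ODE arguments are not available here, we prove the Liouville property by an estimate on translates of a set.

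Theorem 1.1 is proved in Section 6 and Theorem 1.3 in Section 7.

## 2. The energy space and the momentum

For real $f_1,f_2\in\dot H^1$ put $T(f_1,f_2)=(1-\Delta)^{-1}(f_1f_2)$. Let $Y=\{t\in L^4:\nabla t\in H^1\}$, with its natural norm. We have $Y\subset\dot H^1$.

**Lemma 2.1.** *i) The bilinear map $T:\dot H^1\times\dot H^1\to Y$ is bounded.*

*ii) If $(f_n)$ is bounded in $\dot H^1$ and $|f_n|_*\to0$, then $T(f_n,f_n)\to0$ in $Y$.*

*iii) If $f\in\dot H^1$ and $f_n\rightharpoonup0$ in $\dot H^1$, then $T(f,f_n)\to0$ in $Y$.*

*Proof.* Tile $\mathbf R^3$ by unit cubes $Q$. For $h\in H^1$,
$$\Big|\int f_1\,\partial_kf_2\,h\Big|\le\sum_Q\|f_1\|_{L^4(Q)}\|\nabla f_2\|_{L^2(Q)}\|h\|_{L^4(Q)}\le C|f_1|_*\|\nabla f_2\|_2\|h\|_{H^1}.$$
Hence $t=T(f_1,f_2)$ satisfies
$$\|\nabla t\|_{H^1}\le C\big(|f_1|_*\|\nabla f_2\|_2+|f_2|_*\|\nabla f_1\|_2\big).$$
Also $\|t\|_3\le\|f_1\|_6\|f_2\|_6$ and $\|t\|_4^2\le\|t\|_3\|t\|_6\le C\|t\|_3\|\nabla t\|_2$. This proves (i) and (ii).

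If $f\in C_c^\infty$, then $\|T(f,f_n)\|_Y\le C\|ff_n\|_2\to0$ by Rellich's theorem. The general case of (iii) follows by density. $\square$

Let $X=H^1(\mathbf R^3,\mathbf R)\times\dot H^1(\mathbf R^3,\mathbf R)$, with Hilbert norm $\|\cdot\|$. To $z=(w,b)\in X$ we associate
$$t=T(b,b),\qquad a=w-\tfrac12t,\qquad u=a+ib,\qquad g=a+\tfrac12b^2 .$$
Since $b^2=t-\Delta t$, we have
$$g=w-\tfrac12\Delta t,\qquad\eta=-2w+\Delta t-a^2.\tag{2.1}$$
Put $F(z)=(\nabla a,\nabla b,g,\eta)$ and $Lz=(\nabla w,\nabla b,w,-2w)$. Then
$$F(z)-Lz=\big(-\tfrac12\nabla t,\ 0,\ -\tfrac12\Delta t,\ \Delta t-(w-\tfrac12t)^2\big).\tag{2.2}$$
By Lemma 2.1, $F$ is a continuous polynomial map from $X$ to $\mathcal H=L^2(\mathbf R^3,\mathbf R^8)$, with linear part $L$.

**Lemma 2.2.** *The map $z\mapsto u$ is a bijection from $X$ onto $\mathcal E$. A subset of $X$ is bounded if and only if $E_{GL}$ is bounded on it. If $z_n\rightharpoonup z$ in $X$, then $F(z_n)\rightharpoonup F(z)$ in $\mathcal H$ and $u_n\to u$ in $L^p_{loc}$ for $p<6$.*

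*Proof.* The map is injective, takes values in $\mathcal E$, and $E_{GL}$ is bounded on bounded sets.

Conversely, let $u\in\mathcal E$. Where $|u|\ge1$ we have $a^4\le|u|^6$. Where $|u|\le1$ we have $|\eta|\le3$ and $2|a|\le|\eta|+|u|^2$, so that $a^4\le|a|^3\le\frac12(3\eta^2+|u|^6)$. Thus $\|a\|_4$ is bounded in terms of $E_{GL}(u)$. Define $w=a+\frac12T(b,b)$. Then $\nabla w\in L^2$ and $2w=\Delta t-\eta-a^2\in L^2$, with bounds depending only on $E_{GL}(u)$.

If $z_n\rightharpoonup z$, then $b_n^2\rightharpoonup b^2$ in $L^3$, so $t_n\rightharpoonup t$ and $u_n\rightharpoonup u$ in $\dot H^1$. Rellich's theorem gives the local convergence. This identifies the weak limit of the bounded sequence $F(z_n)$. $\square$

From now on we identify $u$ with $z$. We define the momentum on $\mathcal E$ by
$$P(u)=2\int g\,\partial_1b .$$
For $u\in C_c^\infty$ this equals $2\int a\,\partial_1b=-\int\langle i\partial_1u,u\rangle$.

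We say that a sequence $z_n=(w_n,b_n)$ *vanishes* if it is bounded in $X$ and $|w_n|_*+|b_n|_*\to0$. All translates of a vanishing sequence tend weakly to zero. Conversely, if a bounded sequence does not vanish, then suitable translates have a subsequence with a nonzero weak limit, by Rellich's theorem.

**Lemma 2.3.** *i) If $(z_n)$ vanishes, then $F(z_n)-Lz_n\to0$ and $F'(z_n)z_n-Lz_n\to0$ in $\mathcal H$.*

*ii) Let $z_n=\sum_{j=1}^kz^j(\cdot-x_n^j)+y_n$, where $|x^i_n-x_n^j|\to\infty$ for $i\ne j$ and $(y_n)$ vanishes. Then*
$$F(z_n)=\sum_{j=1}^kF(z^j)(\cdot-x_n^j)+Ly_n+o(1)\quad\text{in }\mathcal H.$$

*Proof.* i) We have $t_n\to0$ in $Y$. Summing over cubes gives $\|w_n\|_4^4\le C|w_n|_*^2\|w_n\|_{H^1}^2\to0$. Therefore each homogeneous component of the right side of (2.2) tends to zero, and both statements follow.

ii) Expand $T(b_n,b_n)$. By Lemma 2.1 (ii) and (iii), $t_n=\sum_jt^j(\cdot-x_n^j)+o(1)$ in $Y$. The first component of $y_n$ tends to zero in $L^4$, so $a_n=\sum_ja^j(\cdot-x^j_n)+o(1)$ in $L^4$. Hence $a_n^2=\sum_j(a^j)^2(\cdot-x^j_n)+o(1)$ in $L^2$. We conclude by (2.2). $\square$

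## 3. The variational framework

Throughout this section we assume (A1), (A2) and $0<c<c_L$. For $\lambda\in[0,1]$ and $\sigma\ge1$, put $m_\sigma(\xi)=m(\xi_1,\xi'/\sigma)$ and
$$J_{\lambda,\sigma}(u)=(1+\lambda)\big(K(u)+\sigma^{-2}A(u)\big)+\frac12\int(m_\sigma+\lambda)|\hat\eta|^2d\xi-cP(u).$$
We write $J_\lambda=J_{\lambda,1}=J+\lambda E_{GL}$. The parameter $\sigma$ will be used in Section 5.

We have $J_{\lambda,\sigma}(z)=B_{\lambda,\sigma}(F(z),F(z))$, where $B_{\lambda,\sigma}$ is a symmetric bilinear form on $\mathcal H$. These forms are translation invariant and bounded uniformly in $\lambda,\sigma$. Thus $J_{\lambda,\sigma}$ is a continuous polynomial on $X$, with quadratic part $q_{\lambda,\sigma}(z)=B_{\lambda,\sigma}(Lz,Lz)$.

**Lemma 3.1.** *There is $\delta>0$, independent of $\lambda$ and $\sigma$, such that*
$$q_{\lambda,\sigma}(z)\ge\delta\big(\|w\|_2^2+\|\partial_1z\|_2^2+\sigma^{-2}\|\nabla'z\|_2^2\big).$$

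*Proof.* Let $\zeta=(\xi_1,\xi'/\sigma)$. By Plancherel's theorem,
$$q_{\lambda,\sigma}(z)\ge\int|\zeta|^2|\hat b|^2+\big(|\zeta|^2+2m(\zeta)\big)|\hat w|^2-2c|\xi_1||\hat w||\hat b|\;d\xi .$$
Since $c_L|\xi_1|\le\omega(\zeta)$, the last term is at most $c/c_L$ times the sum of the first two. By (A2) and the boundedness of $m$, we have $|\zeta|^2+2m(\zeta)\ge\delta'(1+|\zeta|^2)$ for some $\delta'>0$. $\square$

Consequently there is $r>0$ such that, for all $\lambda\in[0,1]$,
$$J_\lambda(z)\ge\tfrac\delta2\|z\|^2\quad\text{and}\quad J_\lambda'(z)z\ge\delta\|z\|^2\qquad\text{if }\|z\|\le r.\tag{3.1}$$
In particular, every nonzero critical point of $J_\lambda$ satisfies $\|z\|>r$. Moreover, Lemma 2.3 (i) shows that for any vanishing sequence and any choice of $\lambda_n,\sigma_n$,
$$J'_{\lambda_n,\sigma_n}(z_n)z_n=2q_{\lambda_n,\sigma_n}(z_n)+o(1).\tag{3.2}$$

**Lemma 3.2.** *A point $z$ is critical for $J_{\lambda,\sigma}$ if and only if*
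$$-(1+\lambda)(\partial_1^2+\sigma^{-2}\Delta')\psi+ic\,\partial_1\psi=\psi\,(m_\sigma(D)+\lambda)\eta\quad\text{in }\mathcal D'(\mathbf R^3).\tag{3.3}$$
*If $z_n\rightharpoonup z$ and $J'_\lambda(z_n)\to0$, then $J_\lambda'(z)=0$.*

*Proof.* Let $f=f_1+if_2\in C_c^\infty$. The curve $s\mapsto u+sf$ is a polynomial curve in $X$. Its tangent at $s=0$ is
$$h_z(f)=\big(f_1+T(b,f_2),\,f_2\big),$$
where $T(b,f_2)\in H^2$ because $bf_2\in L^2$. Along this curve the derivative of $P$ at $s=0$ is $2\int(f_1\partial_1b-f_2\partial_1a)$. Hence $\frac12J'_{\lambda,\sigma}(z)h_z(f)$ is the difference of the two sides of (3.3), tested against $f$.

The vectors $h_z(f)$ are dense in $X$: first choose $f_2$ to approximate the second component, then choose $f_1$. This proves the equivalence.

For the last statement, $h_{z_n}(f)$ is bounded in $X$, and Lemma 2.2 allows us to pass to the limit in the tested equation. $\square$

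The next lemma is a form of the concentration-compactness principle [18].

**Lemma 3.3.** *Let $(z_n)$ be bounded in $X$, with $\liminf\|z_n\|>0$, $J_\lambda'(z_n)\to0$ and $J_\lambda(z_n)\to\ell$. Then there are $k\ge1$ nonzero critical points $z^1,\dots,z^k$ of $J_\lambda$ such that $\sum_jJ_\lambda(z^j)\le\ell$.*

*Proof.* We pass to subsequences without further mention. By (3.2) and Lemma 3.1, $(z_n)$ does not vanish. Hence $z_n(\cdot+x_n^1)\rightharpoonup z^1\neq0$ for suitable points $x^1_n$.

Suppose that $z_n(\cdot+x_n^j)\rightharpoonup z^j\ne0$ for $j\le k$, with $|x_n^i-x_n^j|\to\infty$ for $i\neq j$. Let $y_n=z_n-\sum_jz^j(\cdot-x_n^j)$. Then $y_n(\cdot+x_n^j)\rightharpoonup0$ for each $j$, and
$$\|z_n\|^2=\sum_j\|z^j\|^2+\|y_n\|^2+o(1).$$
If $(y_n)$ does not vanish, we find $x_n^{k+1}$ with $y_n(\cdot+x_n^{k+1})\rightharpoonup z^{k+1}\ne0$. Necessarily $|x_n^{k+1}-x_n^j|\to\infty$ for $j\le k$, so $z_n(\cdot+x_n^{k+1})\rightharpoonup z^{k+1}$.

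Each $z^j$ is critical by Lemma 3.2, so $\|z^j\|>r$. The process therefore stops at some $k$ for which $(y_n)$ vanishes. We insert the expansion of Lemma 2.3 (ii) into $B_{\lambda,1}$. The cross terms tend to zero by translation invariance and weak convergence. We obtain
$$J_\lambda(z_n)=\sum_jJ_\lambda(z^j)+q_{\lambda,1}(y_n)+o(1),$$
and $q_{\lambda,1}\ge0$. $\square$

**Proposition 3.4.** *There are $\lambda_n\to0$ in $(0,1]$ and nonzero critical points $z_n$ of $J_{\lambda_n}$ such that $\sup_nJ_{\lambda_n}(z_n)<\infty$.*

*Proof. Step 1. The action takes negative values.* Let $\chi_R$ be smooth, equal to $1$ on $[-R,R]^3$ and supported in $[-R-1,R+1]^3$. Choose it with $\chi_R$ and $\nabla\chi_R$ bounded uniformly in $R$. Put $u_R=\chi_R\,(e^{ikx_1}-1)$ with $k=c/2$. On the smaller cube,
$$\eta=0,\qquad|\nabla u_R|^2=k^2,\qquad2a\,\partial_1b=2k(\cos^2kx_1-\cos kx_1).$$
Since $m$ is bounded, $J(u_R)=(k^2-ck)(2R)^3+O(R^2)$, which is negative for large $R$. Fix $z_*\in X$ and $\lambda_0\in(0,1)$ with $J_{\lambda_0}(z_*)<0$.

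*Step 2. Mountain pass.* For $\lambda\in[0,\lambda_0]$, let $\ell_\lambda$ be the infimum of $\max J_\lambda$ over continuous paths joining $0$ to $z_*$. By (3.1),
$$\tfrac\delta2r^2\le\ell_\lambda\le\ell_{\lambda_0}<\infty .$$

We use the following result [13, Theorem 1.1]. Let $I,N$ be $C^1$ functionals on a Banach space, with $N\ge0$ and $N(z)\to\infty$ as $\|z\|\to\infty$. Suppose that, for all $s$ in an interval of $(0,\infty)$, the mountain pass level of $I-sN$ between two fixed points exceeds the values at both points. Then, for almost every such $s$, there is a bounded Palais–Smale sequence for $I-sN$ at that level.

We take $I=J+E_{GL}$, $N=E_{GL}$ and $s=1-\lambda$. The coercivity of $N$ follows from Lemma 2.2. For almost every $\lambda\in(0,\lambda_0)$, Lemma 3.3 then gives nonzero critical points whose actions have sum at most $\ell_\lambda$. Since $\ell_\lambda>0$, one of them has action at most $\ell_\lambda\le\ell_{\lambda_0}$. $\square$

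## 4. The transverse kinetic energy

Assume (A1), let $c>0$, and let $u\in\mathcal E$ solve (1.3). We write $\varphi=W*\eta$.

Since $m$ is bounded, [4, Lemma 2.1] shows that $u$ is smooth and bounded, and that $\eta,\nabla u\in W^{k,p}$ for all $k$ and all $2\le p\le\infty$. Hence $\varphi\in H^k$ for all $k$. Also $u(x)\to0$ as $|x|\to\infty$, because $u$ is Lipschitz and belongs to $L^6$.

Pohozaev identities for (1.3) were proved in [4] under somewhat different hypotheses. We give a proof of the one we need.

**Lemma 4.1.** *Let $\Gamma=\int\xi'\cdot\nabla'm\,|\hat\eta|^2d\xi$. Then*
$$K(u)+U(u)-cP(u)=\tfrac14\Gamma,\qquad\text{that is,}\qquad J(u)=A(u)+\tfrac14\Gamma.\tag{4.1}$$

*Proof.* Let $V(x)=\chi(x)(0,x_2,x_3)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $V_R(x)=RV(x/R)$. The matrices $\nabla V_R$ are uniformly bounded and converge pointwise to $\mathrm{diag}(0,1,1)$. We multiply (1.3) by $V_R\cdot\nabla u$ and let $R\to\infty$.

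*Step 1. The local terms.* Integration by parts gives
$$\int\langle-\Delta u,V_R\cdot\nabla u\rangle=\int\sum_{j,k}\partial_j(V_R)_k\langle\partial_ju,\partial_ku\rangle-\tfrac12\,\mathrm{div}V_R\,|\nabla u|^2\longrightarrow-K(u).$$
We also have $\langle i\partial_1u,\partial_ku\rangle=\partial_1(g\,\partial_kb)-\partial_k(g\,\partial_1b)$, and $g\nabla b\in L^1$. Hence
$$\int\langle i\partial_1u,V_R\cdot\nabla u\rangle=\int g\,(\partial_1b\;\mathrm{div}V_R-\partial_1V_R\cdot\nabla b)\longrightarrow P(u).$$

*Step 2. The nonlocal term.* The operator $D_R=V_R\cdot\nabla+\frac12\mathrm{div}V_R$ is skew-symmetric. The right side of (1.3) contributes
$$-\frac12\int\varphi\,V_R\cdot\nabla\eta=-\frac12\int\varphi\,D_R\eta+U(u)+o(1).$$
It remains to show that $2\int\varphi D_R\eta\to\Gamma$. This quantity equals $\int\eta\,[m(D),D_R]\eta$. In Fourier variables it is
$$\frac1{(2\pi)^{3/2}}\iint R\Big(m\big(\zeta+\tfrac hR\big)-m(\zeta)\Big)\,i\big(\zeta+\tfrac h{2R}\big)\cdot\hat V(h)\;\hat\eta(\zeta)\,\overline{\hat\eta\big(\zeta+\tfrac hR\big)}\,d\zeta\,dh .$$
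We claim that
$$R\,\big|m(\zeta+\tfrac hR)-m(\zeta)\big|\,\big|\zeta+\tfrac h{2R}\big|\le C|h|(1+|\zeta|).$$
If $|h|/R\ge|\zeta|/2$, this follows from the boundedness of $m$. Otherwise it follows from (A1) and the mean value theorem.

Now $\hat V$ is rapidly decreasing, $(1+|\zeta|)\hat\eta\in L^2$, and $\hat\eta(\cdot+h/R)\to\hat\eta$ in $L^2$. By dominated convergence, the double integral tends to
$$\sum_{j,k}\partial_jV_k(0)\int\zeta_k\,\partial_jm\,|\hat\eta|^2d\zeta=\Gamma .$$
Altogether $-K+cP=U-\frac14\Gamma$, which is (4.1). $\square$

**Proposition 4.2.** *Assume (A1) and one of (B1), (B2), (B3). Define, respectively,*
$$\theta=1,\qquad\theta=1-\frac{\kappa(4+c^2)}8,\qquad\theta=1-\frac{\mu(4+c^2)}6 .$$
*Then every critical point of $J_\lambda$, $0\le\lambda\le1$, satisfies $J_\lambda(u)\ge\theta A(u)$.*

*Proof.* The functional $J_\lambda/(1+\lambda)$ is the action for the kernel $(W+\lambda\delta_0)/(1+\lambda)$ and the speed $c/(1+\lambda)$. This pair satisfies (A1) and the same condition (B) as $(W,c)$, with no larger $\kappa$, $\mu$ or speed. It therefore suffices to treat $\lambda=0$. Under (B1) the result is immediate from (4.1).

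In the other two cases put $\rho=|\psi|^2$ and $\Lambda=1+c^2/4$. Since $W$ is a probability measure,
$$\varphi=1-W*\rho\le1 .$$
We also use the pointwise inequality
$$|\nabla f|^2+c\langle i\partial_1f,f\rangle\ge-\frac{c^2}4|f|^2.\tag{4.2}$$

*The case (B2).* For $k=2,3$, the function $f=\partial_k\psi\in H^2$ solves
$$-\Delta f+ic\,\partial_1f-\varphi f=\psi\,\partial_k\varphi .$$
We multiply by $f$ and use $\langle\psi,f\rangle=-\frac12\partial_k\eta$. By (4.2),
$$\frac12\int\partial_k\varphi\,\partial_k\eta=\int\varphi|f|^2-|\nabla f|^2-c\langle i\partial_1f,f\rangle\le\Lambda\|f\|_2^2 .$$
Summing over $k$ gives $\int|\xi'|^2m|\hat\eta|^2\le2\Lambda A(u)$. Hence $\Gamma\ge-2\kappa\Lambda A(u)$, and (4.1) yields $J(u)\ge(1-\kappa\Lambda/2)A(u)=\theta A(u)$.

*The case (B3).* We first prove that $M=\sup\rho\le2\Lambda$. We may assume $M>1$, so that $M=\rho(x_0)$ for some $x_0$. By (1.3) and (4.2),
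$$\Delta\rho\ge2(W*\rho-\Lambda)\rho\ge-2\Lambda M .$$
The first inequality, evaluated at $x_0$, gives $W*\rho(x_0)\le\Lambda$. The second shows that $\rho+\Lambda M|x-x_0|^2/3$ is subharmonic. Thus the mean of $\rho$ on the sphere $|x-x_0|=s$ is at least $M(1-\Lambda s^2/3)$. Since $W$ is radial,
$$\Lambda\ge W*\rho(x_0)\ge M\Big(1-\frac{\Lambda\mu}3\Big)\ge\frac M2 ,$$
where the last inequality follows from (B3). Consequently $\|\nabla'\eta\|_2^2\le4MA(u)\le8\Lambda A(u)$.

Let $S(s)=\sin s/s=\int_0^1\cos(s\tau)\,d\tau$. Then $m(\xi)=\int S(|\xi||x|)\,dW(x)$ and $|S'(s)|\le s/3$, so $\xi'\cdot\nabla'm\ge-\frac\mu3|\xi'|^2$. By (4.1),
$$J(u)\ge A(u)-\frac\mu{12}\|\nabla'\eta\|_2^2\ge\Big(1-\frac{2\Lambda\mu}3\Big)A(u)=\theta A(u).\qquad\square$$

## 5. An a priori bound for the energy

In this section we assume only (A1), (A2) and $0<c<c_L$. Let $m_\infty(\xi_1)=m(\xi_1,0)$. We begin with the equation
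$$-\partial_1^2v+ic\,\partial_1v=(1+v)\,m_\infty(D_1)\eta,\qquad\eta=1-|1+v|^2,\tag{5.1}$$
first on the line and then on $\mathbf R^3$.

**Lemma 5.1.** *There is $\varepsilon>0$ with the following property. If $v\in L^6(\mathbf R)$ solves (5.1) on $\mathbf R$, with $v',\eta\in L^2(\mathbf R)$ and $\|v\|_\infty\le2\varepsilon$, then $v=0$.*

*Proof.* Take $\varepsilon\le1/10$, so that $\|\eta\|_\infty\le5\varepsilon\le\frac12$. Put $\psi=1+v$ and $\varphi=m_\infty(D)\eta$. The equation gives $v'\in H^1$, so $v'$ and $\eta$ tend to zero at infinity.

We multiply (5.1) by $\bar\psi$. The imaginary part gives $\mathrm{Im}(\bar\psi\psi')=-\frac c2\eta$. The real part then gives, as in [5],
$$-\eta''+2\varphi-c^2\eta=2|\psi'|^2+2\eta\varphi.\tag{5.2}$$
Furthermore $(1-\eta)|\psi'|^2=\frac14(\eta'^2+c^2\eta^2)$.

By the definition of $c_L$ we have $\xi_1^2+2m_\infty\ge c_L^2$. The symbol of the left side of (5.2) is therefore at least
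$$(1-c^2/c_L^2)(\xi_1^2+2m_\infty)\ge\delta_1(1+\xi_1^2)$$
for some $\delta_1>0$. Multiplying (5.2) by $\eta$ gives $\delta_1\|\eta\|_{H^1}^2\le C\varepsilon\|\eta\|_{H^1}^2$. If $\varepsilon$ is small, then $\eta=0$. Hence $\psi'=0$ and $v=0$. $\square$

**Lemma 5.2.** *If $v\in\mathcal E$ solves (5.1) in $\mathcal D'(\mathbf R^3)$, then $v=0$.*

*Proof. Step 1. Restriction to lines.* For almost every $y\in\mathbf R^2$, the function $v(\cdot,y)$ has the integrability required in Lemma 5.1. Test (5.1) against products $f_1(x_1)f_2(y)$, with $f_1$ in a countable dense set. By Fubini's theorem, $v(\cdot,y)$ solves (5.1) on $\mathbf R$ for almost every $y$.

Let $h=(|v|-\varepsilon)_+$. We have $h\in H^1(\mathbf R^3)$, because $h\le\varepsilon^{-2}|v|^3$ and $|\nabla h|\le|\nabla v|$. Let
$$Z=\{y\in\mathbf R^2:\ h(\cdot,y)\not\equiv0\}.$$
By Lemma 5.1, up to null sets, $v(\cdot,y)=0$ for $y\notin Z$, while $\|h(\cdot,y)\|_\infty\ge\varepsilon$ for $y\in Z$. We must prove that $|Z|=0$.

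*Step 2. Translates of $Z$.* We use the inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ on $\mathbf R$. Applied to $h(\cdot,y)$ and integrated over $Z$, it gives $\varepsilon^2|Z|\le\|h\|_2\|\partial_1h\|_2<\infty$.

For $\tau\in\mathbf R^2$, put $h_\tau(x_1,y)=h(x_1,y+\tau)-h(x_1,y)$ and $N(\tau)=|Z\,\triangle\,(Z-\tau)|$. For almost every $y$ in this symmetric difference, $\|h_\tau(\cdot,y)\|_\infty\ge\varepsilon$. Hence
$$\varepsilon^2N(\tau)\le\|h_\tau\|_2\,\|\partial_1h_\tau\|_2\le|\tau|\,\|\nabla'h\|_2\,\|\partial_1h_\tau\|_2 .$$
Translations are continuous in $L^2$, so $N(\tau)=o(|\tau|)$ as $\tau\to0$. Since $N(\tau)\le nN(\tau/n)$ for every $n$, it follows that $N\equiv0$. On the other hand $N(\tau)\to2|Z|$ as $|\tau|\to\infty$. Therefore $|Z|=0$. $\square$

**Proposition 5.3.** *Let $\lambda_n\in[0,1]$ tend to $0$, and let $u_n$ be a critical point of $J_{\lambda_n}$. If $A(u_n)$ is bounded, then $E_{GL}(u_n)$ is bounded.*

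*Proof.* Suppose not. Along a subsequence,
$$\sigma_n^2:=K(u_n)+\|1-|1+u_n|^2\|_2^2\longrightarrow\infty .$$
Put $v_n(x_1,x')=u_n(x_1,\sigma_nx')$ and $\eta_n=1-|1+v_n|^2$. There are two transverse variables, so
$$A(v_n)=A(u_n),\qquad K(v_n)+\|\eta_n\|_2^2=1.\tag{5.3}$$
By Lemma 2.2, the coordinates $z_n=(w_n,b_n)$ of $v_n$ are bounded in $X$. The function $v_n$ solves (3.3) with parameters $\lambda_n,\sigma_n$. Hence $J'_{\lambda_n,\sigma_n}(z_n)=0$ by Lemma 3.2.

Assume that $(z_n)$ vanishes. Then (3.2) and Lemma 3.1 give $\|w_n\|_2+\|\partial_1z_n\|_2\to0$. By Lemma 2.3 (i),
$$K(v_n)+\|\eta_n\|_2^2=\|\partial_1z_n\|_2^2+4\|w_n\|_2^2+o(1)\longrightarrow0,$$
which contradicts (5.3).

Thus, after translations and along a subsequence, $z_n\rightharpoonup z\neq0$. Let $v\in\mathcal E\setminus\{0\}$ correspond to $z$, and let $\eta=1-|1+v|^2$. By Lemma 2.2, $v_n\to v$ in $L^2_{loc}$ and $\eta_n\rightharpoonup\eta$ in $L^2$.

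The symbols $m_{\sigma_n}$ are uniformly bounded and converge to $m_\infty(\xi_1)$ whenever $\xi_1\ne0$. The self-adjoint operators $m_{\sigma_n}(D)$ therefore converge strongly on $L^2$, and $m_{\sigma_n}(D)\eta_n\rightharpoonup m_\infty(D_1)\eta$. Passing to the limit in (3.3), we find that $v$ solves (5.1). This contradicts Lemma 5.2. $\square$

## 6. Existence of traveling waves

*Proof of Theorem 1.1. Step 1. A nonconstant solution.* Take $\lambda_n$ and $z_n$ from Proposition 3.4. By Proposition 4.2, $A(u_n)$ is bounded. By Proposition 5.3 and Lemma 2.2, $(z_n)$ is bounded in $X$. Therefore
$$J'(z_n)=-\lambda_nE_{GL}'(z_n)\longrightarrow0,$$
and $J(z_n)$ converges along a subsequence. Moreover $\|z_n\|>r$ by (3.1).

Lemma 3.3, with $\lambda=0$, provides a nonzero critical point $u$ of $J$. By Lemma 3.2, $\psi=1+u$ solves (1.3). It is nonconstant because $0\ne u\in L^6$, and it is smooth by the regularity result recalled in Section 4.

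*Step 2. Least action.* Let $\ell$ be the infimum of $J$ over its nonzero critical points. By Step 1 and Proposition 4.2, $0\le\ell<\infty$.

Take a minimizing sequence of nonzero critical points. It is bounded in $X$ by Propositions 4.2 and 5.3, applied with $\lambda_n=0$, and its norms exceed $r$. Lemma 3.3 gives nonzero critical points $z^1,\dots,z^k$ with $\sum_jJ(z^j)\le\ell$. Each term is at least $\ell\ge0$, so $J(z^1)=\ell$. $\square$

## 7. Supersonic speeds in the dipolar case

We use the Fourier method of [9] and [4], applied on the whole resonant surface.

*Proof of Theorem 1.3.* The symbol $m$ is positive, homogeneous of degree zero and invariant under $\xi'\mapsto-\xi'$. It satisfies (B1), and $c_L^2=2m(e_1)$. Let $u\in\mathcal E$ solve (1.3).

*Step 1. An equation for $\hat\eta$.* Put $j=\mathrm{Im}(\bar\psi\nabla\psi)$ and $f=2|\nabla u|^2+2\eta\varphi\in L^1\cap L^2$. Multiplying (1.3) by $\bar\psi$ gives
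$$\mathrm{div}\,j=-\tfrac c2\,\partial_1\eta,\qquad-\Delta\eta+2\varphi=f-2cj_1 .$$
Next, let $G=2g\nabla b\in L^1\cap L^2$. Then $\int G_1=P(u)$ and
$$j=G+\nabla\big(b-ab-\tfrac13b^3\big).$$
In particular $\hat j-\hat G$ is parallel to $n=\xi/|\xi|$. The first equation therefore gives
$$\hat j_1=\hat G_1-n_1\,n\cdot\hat G-\tfrac c2n_1^2\,\hat\eta .$$
Inserting this into the second, we obtain for almost every $\xi$
$$\big(|\xi|^2+2m(n)-c^2n_1^2\big)\hat\eta=H(\xi),\qquad H:=\hat f-2c\big(\hat G_1-n_1\,n\cdot\hat G\big).\tag{7.1}$$
The function $H$ is continuous on $\mathbf R^3\setminus\{0\}$.

*Step 2. An integral identity.* Consider the open set
$$\Omega=\{n\in S^2:\ c^2n_1^2>2m(n)\}.$$
It contains $e_1$, because $c>c_L$, and it does not contain $e_2$. For $n\in\Omega$ let $R(n)=(c^2n_1^2-2m(n))^{1/2}$. The factor multiplying $\hat\eta$ in (7.1) is $|\xi|^2-R(n)^2$, which has a simple zero at $|\xi|=R(n)$. Since $\hat\eta\in L^2$ and $H$ is continuous, $H(R(n)n)=0$ for every $n\in\Omega$.

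Let $n$ tend to a point $\nu\in\partial\Omega$. Then $R(n)\to0$, and we get
$$\int f=2c\Big(P(u)-\nu_1\,\nu\cdot\int G\Big).$$
The same identity holds for $(\nu_1,-\nu')\in\partial\Omega$. Averaging the two gives
$$A(u)+K(u)+2U(u)=(1-\nu_1^2)\,cP(u).$$

*Step 3. Conclusion.* By Lemma 4.1 and (B1), $cP(u)\le K(u)+U(u)$. Since $U(u)\ge0$, Step 2 implies $A(u)+U(u)\le0$. Thus $\nabla'u=0$, and $u=0$ because $u\in L^6$. $\square$

## References

[1] J. Bellazzini, D. Ruiz, *Finite energy traveling waves for the Gross–Pitaevskii equation in the subsonic regime*, Amer. J. Math. 145 (2023), 109–149.

[2] N. G. Berloff, P. H. Roberts, *Motions in a Bose condensate VI. Vortices in a nonlocal model*, J. Phys. A 32 (1999), 5611–5625.

[3] F. Béthuel, P. Gravejat, J.-C. Saut, *Travelling waves for the Gross–Pitaevskii equation II*, Comm. Math. Phys. 285 (2009), 567–651.

[4] A. de Laire, *Nonexistence of traveling waves for a nonlocal Gross–Pitaevskii equation*, Indiana Univ. Math. J. 61 (2012), 1451–1484; arXiv:1105.2726.

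[5] A. de Laire, S. López-Martínez, *Existence and decay of traveling waves for the nonlocal Gross–Pitaevskii equation*, Comm. Partial Differential Equations 47 (2022), 1732–1794.

[6] A. de Laire, P. Mennuni, *Traveling waves for some nonlocal 1D Gross–Pitaevskii equations with nonzero conditions at infinity*, Discrete Contin. Dyn. Syst. 40 (2020), 635–682.

[8] P. Gérard, *The Cauchy problem for the Gross–Pitaevskii equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 23 (2006), 765–779.

[9] P. Gravejat, *A non-existence result for supersonic travelling waves in the Gross–Pitaevskii equation*, Comm. Math. Phys. 243 (2003), 93–103.

[10] C. Gui, S. Lai, G. Qin, J. Wei, *Planar Gross–Pitaevskii traveling waves at every subsonic speed*, arXiv:2609.08906.

[11] S. Gustafson, K. Nakanishi, T.-P. Tsai, *Scattering theory for the Gross–Pitaevskii equation in three dimensions*, Commun. Contemp. Math. 11 (2009), 657–707.

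[12] J. Hirata, N. Ikoma, K. Tanaka, *Nonlinear scalar field equations in $\mathbf R^N$: mountain pass and symmetric mountain pass approaches*, Topol. Methods Nonlinear Anal. 35 (2010), 253–276.

[13] L. Jeanjean, *On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbf R^N$*, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787–809.

[14] C. A. Jones, P. H. Roberts, *Motions in a Bose condensate IV. Axisymmetric solitary waves*, J. Phys. A 15 (1982), 2599–2619.

[15] T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, T. Pfau, *The physics of dipolar bosonic quantum gases*, Rep. Prog. Phys. 72 (2009), 126401.

[18] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145 and 223–283.

[19] M. Mariş, *Traveling waves for nonlinear Schrödinger equations with nonzero conditions at infinity*, Ann. of Math. 178 (2013), 107–182; arXiv:0903.0354.

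[20] M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988), 19–64.

[21] A. Villois, M. Onorato, D. Proment, *Vortex to rotons transition in dipolar Bose–Einstein condensates*, arXiv:2407.18412.
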